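# A short proof of the exit and entrance laws of an interval for stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formulas for the harmonic measure of an interval, and of its complement, for every strictly stable process with jumps of both signs. The exit law follows from Dynkin's formula and Liouville's theorem. The entrance law then follows from a partial fraction identity and a bounded martingale. The same Liouville argument identifies the normalised Green measure of the interval as the law of a Dirichlet mean, and this yields both Green functions.

## 1. Introduction

### The theorems

Let $L$ be a real strictly $\alpha$-stable Lévy process with jumps of both signs, with law $\mathbb P_x$ when started at $x$. Put $\rho=\mathbb P_0[L_1\ge0]$ and
$$a=\alpha\rho,\qquad b=\alpha(1-\rho).$$
Then $a,b\in(0,1)$ and $a+b=\alpha$. Cauchy processes with drift are included. We use the normalisation of Profeta and Simon [12]: $\mathbb E_0[e^{i\lambda L_t}]=e^{t\Psi(\lambda)}$, where
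$$\Psi(-\lambda)=\overline{\Psi(\lambda)}=-e^{i\pi a}(-i\lambda)^\alpha,\qquad\lambda>0.\tag{1}$$
All complex powers are principal. A hat denotes the same object for the process $-L$, that is, with $a$ and $b$ exchanged.

Let $I=(-1,1)$ and
$$T=\inf\{t>0:|L_t|>1\},\qquad T^*=\inf\{t>0:|L_t|<1\}.$$
For $|x|<1$, define the harmonic measure and the Green measure by
$$H_x(dy)=\mathbb P_x[L_T\in dy,\ T<\infty],\qquad G_x(dy)=\mathbb E_x\int_0^T\mathbf 1_{\{L_t\in dy\}}\,dt .$$
For $|x|>1$, define $H_x^*$ and $G_x^*$ in the same way with $T^*$. Finally, put $c_\theta=\sin(\pi\theta)/\pi$ and
$$w(x)=|1-x|^a|1+x|^b,\qquad \hat w(x)=|1-x|^b|1+x|^a,\qquad J(x)=\int_1^x(t-1)^{b-1}(t+1)^{a-1}dt .$$

**Theorem A.**

(a) *For $|x|<1$, the measure $H_x$ has density*
$$h(x,y)=\big(c_a\mathbf 1_{\{y>1\}}+c_b\mathbf 1_{\{y<-1\}}\big)\,\frac{w(x)}{w(y)\,|y-x|}.$$

(b) *For $x>1$, the measure $H_x^*$ has density*
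$$h^*(x,y)=\frac{c_b}{\hat w(y)}\left(\frac{\hat w(x)}{x-y}-(\alpha-1)_+J(x)\right),\qquad y\in I.$$

**Theorem B.** *Put $A=2^{1-\alpha}/(\Gamma(a)\Gamma(b))$ and $r=r(x,y)=|1-xy|/|x-y|$.*

(a) *For $|x|<1$, the measure $G_x$ has density*
$$g(x,y)=A\,|x-y|^{\alpha-1}\times\begin{cases}J(r),&x<y<1,\\ \hat J(r),&-1<y<x.\end{cases}$$

(b) *For $x>1$, the measure $G^*_x$ has density*
$$g^*(x,y)=A\times\begin{cases}|x-y|^{\alpha-1}J(r)-(\alpha-1)_+J(x)\hat J(y),&y>x,\\[2pt] |x-y|^{\alpha-1}\hat J(r)-(\alpha-1)_+J(x)\hat J(y),&1<y<x,\\[2pt] \dfrac{c_b}{c_a}\Big(|x-y|^{\alpha-1}J(r)-(\alpha-1)_+J(x)J(|y|)\Big),&y<-1.\end{cases}$$

For $x<-1$, reflection gives $h^*(x,y)=\hat h^*(-x,-y)$ and $g^*(x,y)=\hat g^*(-x,-y)$. These are Theorems A and B of [12] in full.

### Previous proofs

The symmetric case is due to Blumenthal, Getoor and Ray [2], building on work of M. Riesz. In the asymmetric case, the proofs I know are the following.

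* Rogozin [13] proved Theorem A(a) by solving coupled integral equations. His input is the overshoot law for a half-line, which comes from fluctuation theory.
* Kyprianou, Pardo and Watson [10] proved Theorem A(b), except for Cauchy processes with drift, and part of Theorem B(b). They use path censoring, the Lamperti transform and an explicit Wiener–Hopf factorisation. Kyprianou and Watson [11] proved Theorem B(a), also through the Lamperti transform.
* Profeta and Simon [12] gave the simplest proof I know of the full statements. It uses potential kernels, a uniqueness theorem for potentials, three hypergeometric identities and a Kelvin change of variables. The entrance law needs separate arguments for $\alpha<1$ and $\alpha>1$, and the case $\alpha=1$ is reached by a limit in the Skorokhod topology.
* The later accounts [8, 9] develop the subject through Lamperti-type representations and the Riesz–Bogdan–Żak transform.

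For recent related work along the potential-theoretic route, see Iba and Rivero [6].

### What is new

The formulas are known. The contribution is the proof, which uses no hypergeometric functions, potential theory, fluctuation theory, time changes or limits in $\alpha$.

1. One application of Liouville's theorem determines $H_x$ and $G_x$ together, for all $\alpha$, without knowing the answer in advance (§2). The half-line overshoot law is a consequence, so it need not be assumed.
2. The entrance law is reduced to a partial fraction identity and one integration by parts (§3). Both hold for all $\alpha$. The term $(\alpha-1)_+J(x)$ appears as the correction that gives total mass one in the recurrent case.
3. The normalised Green measure is the law of a Dirichlet-weighted average of the three points $1,-1,x$ (§4). I have not seen this description elsewhere. All cases of Theorem B follow from it and Theorem A(b).

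Several ideas are borrowed. Gluing two analytic functions and applying Liouville's theorem is the classical device of Wiener and Hopf, and Carleman [3] used complex analysis to solve Abel's equation on an interval. Fourati [5] relates the two-sided exit problem for general Lévy processes to a Riemann–Hilbert factorisation. Splitting a path at half-line passage times is Rogozin's idea for the exit problem, and here it is applied to the entrance problem. The kernel $k$ of §3 is taken from the known formula for $\alpha\le1$.

### What is assumed

Besides optional stopping and the strong Markov property, the proof of Theorem A uses one probabilistic fact, the Chung–Fuchs dichotomy (see [1, §I.4] or [8]):

**(R)** If $\alpha<1$, then $|L_t|\to\infty$ a.s. If $\alpha\ge1$, then $L$ a.s. visits every nonempty open interval.

We also use Euler's integral
$$c_\theta\int_0^\infty\frac{t^{\theta-1}}{t+p}\,dt=p^{\theta-1},\qquad 0<\theta<1,\quad p>0.\tag{2}$$
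For Theorem B(b) only, we use the compensation formula for jumps [1, §O.5] and the Lévy density of $L$,
$$\nu(y)=\Gamma(\alpha+1)\,|y|^{-\alpha-1}\big(c_a\mathbf 1_{\{y>0\}}+c_b\mathbf 1_{\{y<0\}}\big).$$

## 2. The exit law: proof of Theorem A(a)

Fix $x\in I$. We have $\mathbb E_xT<\infty$, because $\mathbb P_x[T>n]\le\mathbb P_0[|L_1|\le2]^n$. So $G_x$ is a finite measure on $[-1,1]$, and $H_x$ is a probability measure on $\mathbb R\setminus I$. Let
$$C(z)=\int\frac{H_x(dy)}{z-y}.$$

**Step 1: Dynkin's formula.** For $\lambda>0$, stop the martingale $e^{-i\lambda L_t}-\Psi(-\lambda)\int_0^te^{-i\lambda L_s}ds$ at $T$. By (1),
$$e^{-i\lambda x}-\int e^{-i\lambda y}H_x(dy)=e^{i\pi a}(-i\lambda)^\alpha\int e^{-i\lambda y}G_x(dy).$$
Let $\operatorname{Im}z>0$. Multiply by $-ie^{i\lambda z}$ and integrate over $\lambda>0$, using the gamma integral
$$-i\int_0^\infty(-i\lambda)^pe^{i\lambda(z-y)}d\lambda=\frac{\Gamma(p+1)}{(z-y)^{p+1}}$$
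with $p=0$ and $p=\alpha$. All integrals converge absolutely, and we obtain
$$\frac1{z-x}-C(z)=e^{i\pi a}\,\Gamma(\alpha+1)\int\frac{G_x(dy)}{(z-y)^{\alpha+1}}.$$
Now multiply by $(1-z)^a(1+z)^b(z-x)$. Since $e^{i\pi a}(1-z)^a=(z-1)^a$ and $\alpha=a+b$, this gives
$$(1-z)^a(1+z)^b\big(1-(z-x)C(z)\big)=\Gamma(\alpha+1)\int\Big(\frac{z-1}{z-y}\Big)^{a}\Big(\frac{z+1}{z-y}\Big)^{b}\,\frac{z-x}{z-y}\;G_x(dy).\tag{3}$$
By complex conjugation, (3) also holds for $\operatorname{Im}z<0$.

**Step 2: Liouville's theorem.** The left side of (3) is holomorphic off $\mathbb R\setminus I$. The right side is holomorphic off $[-1,1]$ and tends to $\Gamma(\alpha+1)\mathbb E_xT$ at infinity. Together they define a holomorphic function $\Phi$ on $\mathbb C\setminus\{-1,1\}$, bounded at infinity.

Let $z\to1$.

* If $\operatorname{Re}z\le1$, then $|z-y|\ge|z-1|$ on the support of $H_x$, so the left side gives $\Phi(z)=O(|z-1|^{a-1})$.
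* If $\operatorname{Re}z\ge1$, then $|z-y|\ge|z-1|$ on the support of $G_x$, so the right side gives $\Phi(z)=O(|z-1|^{-b-1})$.

Hence $1$ is at worst a pole, and the first bound excludes a pole because $a>0$. Symmetrically, the singularity at $-1$ is removable. So $\Phi$ is constant, and setting $z=x$ on the left of (3) shows that
$$\Phi\equiv w(x).\tag{4}$$

**Step 3: inversion.** By (3) and (4),
$$C(z)=\frac1{z-x}\left(1-\frac{w(x)}{(1-z)^a(1+z)^b}\right).$$
Since $a,b<1$, we have $H_x(\{\pm1\})=\lim_{\varepsilon\downarrow0}i\varepsilon\, C(\pm1+i\varepsilon)=0$. On $|y|>1$, the function $C$ has continuous boundary values from above, so by Stieltjes inversion $H_x$ has density $-\pi^{-1}\operatorname{Im}C(y+i0)$ there. At $z=y+i0$,
$$(1-z)^a(1+z)^b=\begin{cases}e^{-i\pi a}\,w(y),&y>1,\\ e^{i\pi b}\,w(y),&y<-1.\end{cases}$$
This density is therefore $h(x,y)$. ∎

## 3. The entrance law: proof of Theorem A(b)

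All formulas are written for $x>1$. Their counterparts for $x<-1$ follow by reflection.

**Step 1: the chain of overshoots.** Let $\sigma=\inf\{t:L_t<1\}$. By translation and scaling, Theorem A(a) applies to $[1,R]$ for $R>x$. It gives the exit density
$$c_b\Big(\frac{x-1}{1-s}\Big)^b\Big(\frac{R-x}{R-s}\Big)^a\frac1{x-s}\qquad\text{at }s<1.$$
As $R\uparrow\infty$, the event of exiting downwards increases to $\{\sigma<\infty\}$. By monotone convergence, $L_\sigma$ has density
$$q(x,s)=c_b\,\frac{(x-1)^b}{(1-s)^b\,(x-s)},\qquad s<1.$$
By (2) with $\theta=1-b$, this has total mass one, so $\sigma<\infty$ a.s. For a starting point $x<-1$ we use instead the first passage above $-1$, whose density is $q(x,s)=\hat q(-x,-s)$.

Observe $L$ at its successive passages below $1$ and above $-1$, alternately, until a passage lands in $I$. This gives a Markov chain $(Z_n)$, with $Z_0=x$ and transition density $q$, absorbed in $I$.

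The process $L$ does not visit $I$ between these passages. So if the chain is absorbed, it is absorbed at $L_{T^*}$. If it is never absorbed, the passage times tend to infinity, because a càdlàg path crosses $I$ only finitely often in bounded time. In that case $T^*=\infty$.

**Step 2: partial fractions.** For $y\in I$, put
$$k(x,y)=\frac{c_b\,\hat w(x)}{\hat w(y)(x-y)}\quad(x>1),\qquad k(x,y)=\frac{c_a\,\hat w(x)}{\hat w(y)(y-x)}\quad(x<-1).$$
For $s<-1$, the factor $(1-s)^b$ cancels in the product $q(x,s)k(s,y)$. Substitute $s=-1-t$, write
$$\frac{t}{(t+1+x)(t+1+y)}=\frac1{x-y}\left(\frac{1+x}{t+1+x}-\frac{1+y}{t+1+y}\right),$$
and apply (2) with $\theta=a$. This gives
$$\begin{aligned}\int_{-\infty}^{-1}q(x,s)k(s,y)\,ds&=\frac{c_b(x-1)^b}{\hat w(y)}\int_0^\infty\frac{c_a\,t^a\,dt}{(t+1+x)(t+1+y)}\\ &=\frac{c_b(x-1)^b}{\hat w(y)}\cdot\frac{(1+x)^a-(1+y)^a}{x-y}\\ &=k(x,y)-q(x,y).\end{aligned}\tag{5}$$
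For a bounded Borel function $f$ on $I$, define
$$Kf=f\ \text{ on }I,\qquad Kf(x)=\int_Ik(x,y)f(y)\,dy\ \text{ for }|x|>1.$$
By Fubini's theorem, (5) and its reflection give $Kf(x)=\int q(x,s)Kf(s)\,ds$ for all $|x|>1$. In other words, $Kf(Z_n)$ is a martingale.

**Step 3: the mass of $k$.** Put $M=\int_Idy/\hat w(y)<\infty$. We claim that
$$K1(x)=1+(\alpha-1)\,c_b\,M\,J(x).\tag{6}$$
The difference quotient in (5) lies in $[0,1]$, by concavity of $t^a$. Also $\int_{-\infty}^{-1}q(x,s)\,ds=O((x-1)^b)$. Integrating (5) over $y\in I$ therefore gives $K1(x)=1+O((x-1)^b)$, so both sides of (6) tend to $1$ as $x\downarrow1$.

Next, $(t^2-1)\hat w'(t)/\hat w(t)=\alpha t+b-a$ for $t\ne\pm1$. Hence
$$(x^2-1)\,\partial_xk+\partial_y\big[(y^2-1)k\big]=\Big(\alpha(x-y)+2y-\frac{x^2-y^2}{x-y}\Big)k=(\alpha-1)\,c_b\,\frac{\hat w(x)}{\hat w(y)}.$$
Integrate over $y\in I$. The boundary terms vanish because $a,b<1$, so
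$$(K1)'(x)=(\alpha-1)\,c_b\,M\,\frac{\hat w(x)}{x^2-1}=(\alpha-1)\,c_b\,M\,J'(x).$$
This proves (6).

**Step 4: conclusion.** We first show that
$$\text{if }Kf(s)\to0\text{ as }|s|\to\infty,\quad\text{then}\quad\int f\,dH_x^*=Kf(x).\tag{7}$$
Such a function $Kf$ is bounded, since $|Kf|\le\|f\|_\infty K1$ and $K1$ is bounded on bounded sets by (6). On $\{T^*<\infty\}$, the martingale $Kf(Z_n)$ eventually equals $f(L_{T^*})$. On $\{T^*=\infty\}$ it tends to $0$ a.s., because by (R) either this event is null or $|Z_n|\to\infty$ on it. Bounded convergence gives (7).

If $\alpha<1$, then $Kf(s)=O(|s|^{\alpha-1})\to0$ for every bounded $f$. So $H_x^*$ has density $k(x,\cdot)$, as claimed.

If $\alpha\ge1$, put $\bar f=M^{-1}\int_If/\hat w$. Since $\int_I(f-\bar f)/\hat w=0$ and $|s-y|^{-1}=|s|^{-1}+O(s^{-2})$ uniformly in $y\in I$, we have
$$K(f-\bar f)(s)=O(|s|^{\alpha-2})\to0.$$
By (R), $H_x^*$ has total mass one. Apply (7) to $f-\bar f$ and then use (6):
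$$\int f\,dH_x^*=Kf(x)-\bar f\,\big(K1(x)-1\big)=\int_If(y)\left(k(x,y)-\frac{(\alpha-1)\,c_b\,J(x)}{\hat w(y)}\right)dy .$$
This completes the proof of Theorem A. ∎

## 4. The Green functions: proof of Theorem B

For a finite signed measure $\mu$ on $[-1,1]$, put
$$S\mu(\zeta)=\Gamma(\alpha+1)\int\frac{\mu(dy)}{(1-\zeta y)^{\alpha+1}},\qquad\zeta\in I.$$
The Taylor coefficients of $S\mu$ at $0$ are nonzero multiples of the moments of $\mu$, so $S\mu$ determines $\mu$. Evaluating the right side of (3) at $z=1/\zeta$ and using (4), we get
$$SG_x(\zeta)=\frac{w(x)}{(1-\zeta)^a(1+\zeta)^b(1-\zeta x)}.\tag{8}$$

### Part (a)

For $p_1,p_2,p_3>0$, Dirichlet's integral states that
$$\frac1{p_1^a\,p_2^b\,p_3}=\frac{\Gamma(\alpha+1)}{\Gamma(a)\Gamma(b)}\iint_{s,t>0,\ s+t<1}\frac{s^{a-1}t^{b-1}\,ds\,dt}{\big(sp_1+tp_2+(1-s-t)p_3\big)^{\alpha+1}}.$$
To check it, write the left side as a product of three gamma integrals, in the variables $\lambda s$, $\lambda t$ and $\lambda(1-s-t)$, and integrate out $\lambda$. It is the three-point case of the Markov–Krein, or Cifarelli–Regazzini, identity [4].

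Take $(p_1,p_2,p_3)=(1-\zeta,\,1+\zeta,\,1-\zeta x)$ and compare with (8). Since $S$ is injective, we obtain the following description.

**Proposition.** *Let $(D_1,D_2,D_3)$ have the Dirichlet distribution with parameters $(a,b,1)$. Then*
$$G_x=\frac{w(x)}{\Gamma(\alpha+1)}\;\operatorname{Law}(D_1-D_2+xD_3).$$

In the coordinates $u=(1-x)s$ and $v=(1+x)t$, this says that $G_x$ is the image under $y=x+u-v$ of the measure
$$\frac{u^{a-1}v^{b-1}}{\Gamma(a)\Gamma(b)}\,du\,dv\qquad\text{on}\qquad\{u,v>0,\ (1+x)u+(1-x)v<1-x^2\}.$$
On the part where $y>x$, write
$$u=\tfrac12(y-x)(\tau+1),\qquad v=\tfrac12(y-x)(\tau-1).$$
Then $du\,dv=\tfrac12(y-x)\,d\tau\,dy$, and the constraints become $1<\tau<r(x,y)$. Integrating over $\tau$ gives the density $A(y-x)^{\alpha-1}J(r)$. The case $y<x$ follows by reflection. ∎

### Part (b)

Fix $x>1$. By Theorem A(b), $L_{T^*}\in I$ a.s. on $\{T^*<\infty\}$, so the process enters $I$ by a jump. The compensation formula then gives the Ikeda–Watanabe relation [7]:
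$$h^*(x,\zeta)=\int\nu(\zeta-y)\,G_x^*(dy)\qquad\text{for a.e. }\zeta\in I.$$
Put $\gamma(y)=c_b$ for $y\ge1$ and $\gamma(y)=c_a$ for $y\le-1$, so that
$$\nu(\zeta-y)=\Gamma(\alpha+1)\,\gamma(y)\,|y|^{-\alpha-1}(1-\zeta/y)^{-\alpha-1}.$$
Let $\mu$ be the image of $\gamma(y)|y|^{-\alpha-1}G_x^*(dy)$ under $y\mapsto1/y$. The relation shows that $\mu$ is finite and that $S\mu=h^*(x,\cdot)$ a.e., hence everywhere on $I$ by continuity.

On the other hand, (8) for the process $-L$ gives
$$S\hat G_0(\zeta)=\frac1{\hat w(\zeta)},\qquad x^{\alpha-1}S\hat G_{1/x}(\zeta)=\frac{\hat w(x)}{\hat w(\zeta)(x-\zeta)}.$$
These are the two terms of Theorem A(b). By injectivity of $S$,
$$\mu=c_b\Big(x^{\alpha-1}\hat G_{1/x}-(\alpha-1)_+J(x)\,\hat G_0\Big).$$
Undoing the map $y\mapsto1/y$, we find that $G_x^*$ has density
$$g^*(x,y)=\frac{c_b}{\gamma(y)}\Big(|xy|^{\alpha-1}\,\hat g(1/x,1/y)-(\alpha-1)_+J(x)\,|y|^{\alpha-1}\,\hat g(0,1/y)\Big).$$
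Since $r(1/x,1/y)=r(x,y)$ and $r(0,1/y)=|y|$, part (a) evaluates both terms:
$$|xy|^{\alpha-1}\hat g(1/x,1/y)=A|x-y|^{\alpha-1}\times\begin{cases}\hat J(r),&1<y<x,\\ J(r),&y>x\text{ or }y<-1,\end{cases}$$
$$|y|^{\alpha-1}\hat g(0,1/y)=A\times\begin{cases}\hat J(y),&y>1,\\ J(|y|),&y<-1.\end{cases}$$
This gives the three cases of Theorem B(b). ∎
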